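\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\htau}{\hat{\tau}}
\newcommand{\rlan}{r_{\mathrm{lan}}}
\newcommand{\wG}{\widetilde{\Gamma}_{g,n}^s}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarkintro}[theoremintro]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The anomaly of stated skein representations]{A short computation of the anomaly of stated skein representations of mapping class groups}
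\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite-dimensional factorizable ribbon Hopf algebra yields, through stated skein algebras, projective representations of the mapping class groups of marked surfaces with at most one boundary component. We give a short proof of Moulai's description of a central extension linearizing them. The braid relations hold for formal reasons, and the other relators are read off on a subspace where the meridians act trivially. No diagrammatic calculus is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a finite-dimensional factorizable ribbon Hopf algebra $H$ over an algebraically closed field $\K$. Let $\Sigma_{g,n}^s$ be the oriented surface of genus $g\geq 2$ with marked points $p_1,\dots,p_n$ and $s\in\{0,1\}$ boundary components, and let $\Gamma_{g,n}^s$ be its pure mapping class group. The stated skein algebra of $\Sigma_{g,n}^1$ is isomorphic to the graph algebra $\LL_{g,n}(H)$ (\cite[Thm.~6.5]{BFR}), and modules over this algebra carry projective representations of $\Gamma_{g,n}^s$. This note is about the central extension on which they become linear.

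\smallskip

These representations go back to Alekseev--Schomerus \cite{AS} in the semisimple case and to Faitg \cite{Fai20,Fai26} in general. For the skein-theoretic Reshetikhin--Turaev representations, the extension was found by Masbaum--Roberts \cite{MR}. Funar--Kashaev \cite{FK} treated quantum Teichm\"uller theory by evaluating the relators of the Gervais presentation \cite{Ger}. Moulai \cite{Mou} carried out that program for $\LL_{g,n}(H)$, and his proof is the only one we know of the theorems below. He computes the action of the twists occurring in the relators, several of them by a diagrammatic calculus, and applies the relators to a test vector built from the counit $\varepsilon$.

\smallskip

We keep the presentation and the idea of the test vector. Three observations replace the computations.
\begin{itemize}
\item The lifts $\htau_\gamma$ of the Dehn twists implement the mapping class group action, and that action permutes them. This alone gives all braid relations.
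\item The meridians $a_j$ act trivially on $\varepsilon^{\otimes g}$. We place the lantern and puncture relations on products of the $a_j$ and of a loop around a marked point, so that the $a_j$ can simply be erased.
\item After erasing one meridian, the chain relation only involves the element $(\htau_{a_1}\htau_{b_1}\htau_{a_1})^2$, whose action on $\varepsilon$ takes one line to compute.
\end{itemize}
Besides the presentation, we rely only on Faitg's construction of the modules and of the lifts, recalled in Prop.~\ref{prop-module} and Thm.~\ref{thm-faitg}. This is also the starting point of \cite{Mou}. No result of \cite{Mou} is used, and neither are the Alekseev isomorphism or the star relation.

\subsection*{Statement of the results and plan}

Let $v$ be the ribbon element of $H$, $\lambda\in H^*$ a non-zero left integral, and $V_1,\dots,V_n$ simple $H$-modules. Define $\kappa,\xi_1,\dots,\xi_n\in\K^\times$ by
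\[
\kappa=\frac{\lambda(v^{-1})}{\lambda(v)},\qquad v^{-1}|_{V_i}=\xi_i\id_{V_i}.
\]
Each non-separating curve $\gamma$ gives an element $\htau_\gamma=\ii_\gamma\bigl(\lambda(v)^{-1}\,v\triangleright\lambda\bigr)$ of $\LL_{g,n}(H)$. It acts on $V^1=(H^*)^{\otimes g}\otimes V_1\otimes\dots\otimes V_n$ and on a subspace $V^0$ attached to the closed surface. The same formula for a loop around $p_i$ gives an element which acts by $\xi_i$.

Let $\rlan$, $r_c$, $r_{p_i}$ be the lantern, 3-chain and puncture relators of Section~\ref{sec-mcg}. For $l=(l_0,\dots,l_n)\in\mathbb{N}^{n+1}$, the group $\wG(2,l)$ is presented as follows.
\begin{itemize}
\item Generators: one $\tau_\gamma$ for each non-separating curve $\gamma\subset\Sigma_{g,n}^s$, and $T,E_1,\dots,E_n$.
\item Relations:
\begin{enumerate}
\item the 0- and 1-braid relations, and $\rlan=1$ if $g\geq3$;
\item $r_c=T^2$ and $r_{p_i}=E_i$;
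\item $T$ and the $E_i$ are central, and $T^{l_0}=E_i^{l_i}=1$.
\end{enumerate}
\end{itemize}

\begin{theoremintro}[cf.\ {\cite[Thm.~1]{Mou}}]\label{thm-A}
Let $g\geq2$, $n\geq0$, $s\in\{0,1\}$, and let $l_0,l_1,\dots,l_n$ be the orders of $\kappa,\xi_1,\dots,\xi_n$, with $0$ standing for infinite order.
\begin{enumerate}
\item \emph{(Linearization.)} The operators $\htau_\gamma$ define a projective representation $\rho_{g,n}^s\colon\Gamma_{g,n}^s\to\PGL(V^s)$. It lifts to a linear representation of the central extension $\wG(2,l)$, given by
\[
\tau_\gamma\longmapsto\htau_\gamma|_{V^s},\qquad T\longmapsto\kappa\id,\qquad E_i\longmapsto\xi_i\id.
\]
\item \emph{(Minimality.)} Assume $V^s\neq0$. No rescaling of the $\htau_\gamma$ which preserves the braid and lantern relations can change the value $\xi_i$ of $r_{p_i}$ or, if $g\geq3$, the value $\kappa^2$ of $r_c$. Moreover, for any linearization of $\rho_{g,n}^s$ on any central extension, the image of the kernel contains the $\xi_i$ and, if $g\geq 3$, also $\kappa^2$.
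\end{enumerate}
\end{theoremintro}

Let $\wG(l_0)$ be the group defined like $\wG(2,l)$, but with $r_c=T$ and $E_i=1$. Write $\Z_k=\Z/k\Z$ and $c_E$ for the class of a central extension $E$. Let $[e_i](k)$ be the reduction modulo $k$ of the Euler class $[e_i]$ of $p_i$.

\begin{theoremintro}[cf.\ {\cite[Thm.~3]{Mou}}]\label{thm-B}
For $g\geq2$, $n\geq0$, $s\in\{0,1\}$ and every $l\in\mathbb{N}^{n+1}$, the group $\wG(2,l)$ is a central extension of $\Gamma_{g,n}^s$ by $\Z_{l_0}\times\dots\times\Z_{l_n}$, and
\[
c_{\wG(2,l)}=2\,c_{\wG(l_0)}\oplus[e_1](l_1)\oplus\dots\oplus[e_n](l_n).
\]
\end{theoremintro}

\begin{remarkintro}
Thm.~\ref{thm-A} departs from the wording of \cite{Mou} on three points, each time out of necessity.
\begin{enumerate}
\item In \cite{Mou}, $l_0$ is the order of $\kappa^2$. This agrees with our $l_0$ unless $\kappa$ has finite even order, in which case $T\mapsto\kappa$ would contradict $T^{l_0}=1$. That case occurs: for complex functions on $\Z_3$, with $R(x,y)=q^{xy}$, $v(x)=q^{-x^2}$ and $q=e^{2\pi i/3}$, one finds $\kappa=-1$.
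\item Our $r_{p_i}$ is the inverse of the relator in \cite{Mou}. The group is unchanged, and this is the convention for which $E_i$ acts by $\xi_i$ rather than $\xi_i^{-1}$.
\item In \cite{Mou}, ``minimal'' refers to making as many relators as possible trivial by rescaling. Part (2) makes this precise. In genus $2$ it cannot apply to $r_c$, which can always be made trivial. Rem.~\ref{rem-smallest} gives the extension with the smallest kernel in every genus.
\end{enumerate}
\end{remarkintro}

In Section~\ref{sec-mcg} we choose the curves of the presentation. Section~\ref{sec-algebra} recalls the module $V^1$, and Section~\ref{sec-lifts} gives the formal properties of the $\htau_\gamma$. Both theorems are proved in Section~\ref{sec-extension}.

\section{A presentation of the mapping class group}\label{sec-mcg}

A general reference is \cite{FM}. A \emph{curve} is an isotopy class of unoriented simple closed curves avoiding the marked points, and $\tau_\gamma$ is the left Dehn twist along $\gamma$. The \emph{0-braid} relations say that twists along disjoint curves commute. The \emph{1-braid} relations are $\tau_\gamma\tau_\delta\tau_\gamma=\tau_\delta\tau_\gamma\tau_\delta$, for $\gamma$ and $\delta$ meeting once.

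\subsection{Loops}

Draw $\Sigma_{g,n}^1\setminus\{p_1,\dots,p_n\}$ as a rectangle with a base point on its top side and $2g+n$ bands hanging from its bottom side. From left to right, the feet of the bands are labelled
\[
b_1,a_1,b_1,a_1,\ \dots,\ b_g,a_g,b_g,a_g,\ m_1,m_1,\ \dots,\ m_n,m_n.
\]
Running through the bands from left to right gives free generators $b_j,a_j,m_i$ of the fundamental group, with $m_i$ surrounding $p_i$. A simple based loop and its underlying curve are denoted by the same letter.

A simple based loop is \emph{positive} if, at the base point, its outgoing end is to the left of its incoming end. For positive loops, write $\alpha<\beta$ if they meet only at the base point and both ends of $\alpha$ are to the left of both ends of $\beta$. Then $\alpha\beta$ is again simple and positive. Let $\partial$ be the positive loop parallel to the boundary, and put
\[
a=a_1,\qquad b=b_1,\qquad a'=ba^{-1}b^{-1}.
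\]
The loop $a'a$ bounds the first handle, and
\[
a'<a_1<a_2<\dots<a_g<m_1<\dots<m_n.
\]
We have $\tau_a(b)=ba$ and $\tau_b(a)=b^{-1}a$, and each of these two twists fixes all the other generators. So $\tau_a\tau_b\tau_a$ sends $b$ to $a$ and $a$ to $a^{-1}b^{-1}a$, hence $a'$ to $b$. Therefore
\begin{equation}\label{eq-flip}
(\tau_a\tau_b\tau_a)^2(a')=a.
\end{equation}

\subsection{Relators}

Let $\zeta$ be $a_3$ or one of the $m_i$. A neighbourhood of $a_1\cup a_2\cup\zeta$ is a four-holed sphere bounded by $a_1$, $a_2$, $\zeta$ and $a_1a_2\zeta$. Its lantern relation reads $r(\zeta)=\tau_\zeta$, where
\[
r(\zeta)=\tau_x\tau_y\tau_z\,(\tau_{a_1}\tau_{a_2}\tau_{a_1a_2\zeta})^{-1}
\]
and $x,y,z$ are the curves $a_1a_2$, $a_1\zeta$, $a_2\zeta$ in the appropriate order. This order will play no role. Since $\tau_{m_i}=1$, the \emph{lantern} and \emph{puncture relators} are
\[
\rlan=r(a_3)\,\tau_{a_3}^{-1}\quad(g\geq3),\qquad r_{p_i}=r(m_i).
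\]
A neighbourhood of $b\cup a\cup a_2$ is a two-holed torus bounded by $d=a_2$ and $e=a'aa_2$. It is filled by the 3-chain formed by $a$, $b$ and $c=aa_2$. The \emph{chain relator} is
\[
r_c=(\tau_a\tau_b\tau_c)^4\,\tau_e^{-1}\tau_d^{-1}.
\]
Every curve occurring in these relators is non-zero in the homology of the closed surface, hence non-separating. For $s=0$ we use the same curves, viewing $\Sigma_{g,n}^0$ as $\Sigma_{g,n}^1$ with a disk attached.

\begin{theorem}[{\cite{Har}, \cite[Thm.~B]{Ger}, \cite[Lem.~2.7]{FK}}]\label{thm-gervais}
For $g\geq2$, the twists along non-separating curves generate $\Gamma_{g,n}^s$. A complete set of relations consists of the 0- and 1-braid relations, $\rlan=1$ if $g\geq3$, $r_c=1$, and $r_{p_i}=1$ for $1\leq i\leq n$.
\end{theorem}

By the change of coordinates principle, any other lantern, chain or puncture configuration of non-separating curves is the image of ours under a mapping class. The values computed below are central, so they do not depend on this choice.

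\section{The graph algebra and the module \texorpdfstring{$V^1$}{V1}}\label{sec-algebra}

We follow the conventions of \cite{BFR,Fai26}. The $R$-matrix is $R=R'_j\otimes R''_j$, with implicit summation, and $\Delta(v)=(R_{21}R)^{-1}(v\otimes v)$. The integral satisfies $h_{(1)}\lambda(h_{(2)})=\lambda(h)1$. For $\varphi\in H^*$ we set $(h\triangleright\varphi\triangleleft h')(k)=\varphi(h'kh)$ and $\varphi_{(1)}(h)\varphi_{(2)}(k)=\varphi(hk)$.

\subsection{The algebra}

The loop algebra $\LL_{0,1}(H)$ is the space $H^*$, with the product for which the linear isomorphism
\[
\Phi\colon H^*\to H,\qquad \Phi(\varphi)=(\varphi\otimes\id)(RR_{21}),
\]
is an algebra map. Its unit is $\varepsilon$. It is a right $H$-module-algebra for $\varphi\cdot h=S(h_{(2)})\triangleright\varphi\triangleleft h_{(1)}$, and $\Phi$ carries this action to the right adjoint action.

The graph algebra $\LL=\LL_{g,n}(H)$ is the braided tensor product of $g$ copies of the handle algebra $\LL_{1,0}(H)$ and $n$ copies of $\LL_{0,1}(H)$. We need the following features of it. Each generator $x\in\{b_j,a_j,m_i\}$ gives a morphism of $H$-module-algebras $\ii_x\colon\LL_{0,1}(H)\to\LL$. The images of $\ii_{b_j}$ and $\ii_{a_j}$ generate the $j$-th factor, and the image of $\ii_{m_i}$ is the $(g+i)$-th factor. If $X$ lies in an earlier factor than $Y$, then
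\begin{equation}\label{eq-braided}
YX=(X\cdot R'_j)(Y\cdot R''_j).
\end{equation}

The next lemma is well known (see \cite[Prop.~2.3.4]{FaiTh}); we include the usual proof.

\begin{lemma}\label{lem-integral}
The scalars $\lambda(v^{\pm1})$ are non-zero, and $\lambda^\pm:=\lambda(v^{\pm1})^{-1}\,v^{\pm1}\triangleright\lambda$ satisfies $\Phi(\lambda^\pm)=v^{\mp1}$. In particular $\lambda^+$ and $\lambda^-$ are $H$-invariant and inverse to each other.
\end{lemma}

\begin{proof}
Since $RR_{21}=\Delta^{\mathrm{op}}(v^{-1})(v\otimes v)$, we have $\Phi(v^{-1}\triangleright\lambda)=\lambda(v^{-1})\,v$. As $v$ is central, $v^{-1}\triangleright\lambda$ is invariant, and then so is $\lambda$; that is, $\lambda(hk)=\lambda(kS^2(h))$. Using that $\lambda\circ S$ is a right integral, we get
\[
\Phi(v\triangleright\lambda)=\lambda\bigl(R''_jS^2(R'_i)v\bigr)R''_iR'_j
=\bigl((\lambda\circ S)\otimes\id\bigr)\bigl((v\otimes1)(R_{21}R)^{-1}\bigr)=\lambda(v)\,v^{-1}.
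\]
Both scalars are non-zero because $\Phi$ is injective.
\end{proof}

\subsection{The module}

Make each $V_i$ a right $H$-module by $u\cdot h=S(h)u$. Then $H$ acts on the right on any tensor product of factors of $V^1=(H^*)^{\otimes g}\otimes V_1\otimes\dots\otimes V_n$.

\begin{proposition}[{\cite[Prop.~4.10]{Fai26}}]\label{prop-module}
The algebra $\LL$ acts on $V^1$ as follows. If the generator $x$ belongs to the $k$-th factor of $\LL$ and $u$ lies in the $k$-th factor of $V^1$, then
\[
\ii_x(\varphi)\,(u'\otimes u\otimes u'')=(u'\cdot R'_i)\otimes O_x(\varphi\cdot R''_i)\,u\otimes u'',
\]
where
\[
O_{a_k}(\varphi)\,u=\Phi(\varphi\cdot R''_j)\triangleright u\triangleleft R'_j,\qquad
O_{b_k}(\varphi)\,u=\varphi u,\qquad
O_{m_{k-g}}(\varphi)\,u=\Phi(\varphi)\,u.
\]
\end{proposition}

We only apply these formulas in cases where the $R$-matrices disappear. Set
\[
W=\varepsilon^{\otimes g}\otimes V_1\otimes\dots\otimes V_n\subset V^1.
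\]

\begin{lemma}\label{lem-action}
\begin{enumerate}
\item On tensors whose $k$-th factor is $\varepsilon$, the element $\ii_{a_k}(\varphi)$ acts by $\varphi(1)$.
\item $W$ is stable under the $\ii_{m_i}(\varphi)$, and it generates the $\LL$-module $V^1$.
\item $\ii_a(\lambda^+)$ and $\ii_b(\lambda^+)$ act on the first factor alone, by $u\mapsto v^{-1}\triangleright u$ and $u\mapsto\lambda^+u$ respectively. The element $\ii_{m_i}(\lambda^+)$ acts on $V^1$ by $\xi_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $(\varepsilon\otimes\id)(R)=(\id\otimes\varepsilon)(R)=1$ throughout. Item (1) follows from $h\triangleright\varepsilon\triangleleft h'=\varepsilon(hh')\varepsilon$, $\varepsilon(\Phi(\varphi))=\varphi(1)$ and $(\varphi\cdot h)(1)=\varepsilon(h)\varphi(1)$. Item (2) follows from the invariance of $\varepsilon$, which gives in particular
\[
\ii_{b_1}(\psi_1)\cdots\ii_{b_g}(\psi_g)\,(\varepsilon^{\otimes g}\otimes u)=\psi_1\otimes\dots\otimes\psi_g\otimes u.
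\]
Item (3) follows from the invariance of $\lambda^+$ and from $\Phi(\lambda^+)=v^{-1}$.
\end{proof}

\section{Lifts of the Dehn twists}\label{sec-lifts}

\subsection{The knot maps}

Give the space of linear maps $H^*\to\LL$ the convolution product $(F*F')(\varphi)=F(\varphi_{(1)})F'(\varphi_{(2)})$. Its unit is $\varphi\mapsto\varphi(1)1$, and $\nu\colon\varphi\mapsto\varphi(v)1$ is central and invertible. The maps $\ii_x$ are invertible too, thanks to the antipode of $\LL_{0,1}(H)$. Following \cite[Sec.~5]{Fai26}, for a positive simple loop $\gamma=x_1^{\epsilon_1}\cdots x_k^{\epsilon_k}$ one sets
\[
\ii_\gamma=\nu^{N(\gamma)}*\ii_{x_1}^{\epsilon_1}*\dots*\ii_{x_k}^{\epsilon_k},\qquad \ii_{\gamma^{-1}}=\ii_\gamma^{-1},
\]
all powers being taken for $*$. Here $N(\gamma)$ counts the local extrema of the height that $\gamma$ crosses from right to left, away from the base point, with weight $+1$ for minima and $-1$ for maxima.

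If $\alpha<\beta$, joining them into $\alpha\beta$ creates a single maximum, crossed from left to right. So $N(\alpha\beta)=N(\alpha)+N(\beta)$, and
\begin{equation}\label{eq-product}
\ii_{\alpha\beta}=\ii_\alpha*\ii_\beta\qquad(\alpha<\beta).
\end{equation}

\begin{theorem}[Faitg]\label{thm-faitg}
Let $\gamma$ denote a simple based loop.
\begin{enumerate}
\item $\Gamma_{g,n}^1$ acts on $\LL$ by algebra automorphisms $\tilde f$, and $\tilde f\circ\ii_\gamma=\ii_{f(\gamma)}$ \emph{(\cite[\S5.2.1]{Fai26})}.
\item For invariant $\varphi$, the element $\ii_\gamma(\varphi)$ depends only on the oriented curve underlying $\gamma$ \emph{(\cite[\S1.2 and Sec.~5]{Fai26})}. The element $\htau_\gamma:=\ii_\gamma(\lambda^+)$ is also independent of the orientation \emph{(\cite[Cor.~5.8 and Lem.~5.20]{Fai26})}.
\item In $\LL_{1,0}(H)$, the automorphism $\tilde\tau_a$ is $X\mapsto\htau_aX\htau_a^{-1}$ \emph{(\cite[Prop.~5.21]{Fai26})}.
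\end{enumerate}
\end{theorem}

\begin{definition}
A loop $\gamma$ is \emph{neutral} on a subspace $U\subset V^1$ if $\ii_\gamma(\varphi)u=\varphi(1)u$ for all $\varphi\in H^*$ and $u\in U$. In that case $\htau_\gamma$ is the identity on $U$, since $\lambda^+(1)=1$.
\end{definition}

By \eqref{eq-product}, neutral loops can be erased from products:

\begin{lemma}\label{lem-erase}
Let $\alpha<\beta$. If $\beta$ is neutral on $U$, then $\ii_{\alpha\beta}(\varphi)=\ii_\alpha(\varphi)$ on $U$. If $\alpha$ is neutral on $U$ and $U$ is stable under the image of $\ii_\beta$, then $\ii_{\alpha\beta}(\varphi)=\ii_\beta(\varphi)$ on $U$. \qed
\end{lemma}

\subsection{The surface with boundary}

\begin{proposition}\label{prop-inner}
If $\gamma$ is non-separating, then $\htau_\gamma$ is invertible and $\tilde\tau_\gamma(X)=\htau_\gamma X\htau_\gamma^{-1}$ for all $X\in\LL$.
\end{proposition}

\begin{proof}
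By Lem.~\ref{lem-integral}, $\htau_a$ is invertible and $H$-invariant. By \eqref{eq-braided} it commutes with every factor of $\LL$ after the first, and $\tilde\tau_a$ fixes these factors pointwise. On the first factor, Thm.~\ref{thm-faitg}(3) applies. This settles $\gamma=a$. In general $\gamma=f(a)$ for some $f\in\Gamma_{g,n}^1$, so that $\tilde\tau_\gamma=\tilde f\tilde\tau_a\tilde f^{-1}$ is conjugation by $\tilde f(\htau_a)=\htau_\gamma$.
\end{proof}

For a word $r$ in the $\tau_\gamma$, let $\hat r\in\LL$ be the same word in the $\htau_\gamma$.

\begin{corollary}\label{cor-formal}
\begin{enumerate}
\item The $\htau_\gamma$ satisfy all 0- and 1-braid relations.
\item If $r$ is trivial in $\Gamma_{g,n}^1$ and $\hat r$ acts on $W$ by a scalar, then it acts on $V^1$ by that scalar.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We have $\htau_\gamma\htau_\delta\htau_\gamma^{-1}=\tilde\tau_\gamma(\htau_\delta)=\htau_{\tau_\gamma(\delta)}$. If the curves are disjoint, this is $\htau_\delta$. If they meet once, then $\tau_\gamma\tau_\delta(\gamma)=\delta$, so $\htau_\gamma\htau_\delta$ conjugates $\htau_\gamma$ into $\htau_\delta$.

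(2) The element $\hat r$ is central by Prop.~\ref{prop-inner}, and $W$ generates $V^1$.
\end{proof}

\subsection{The closed surface}

Let $V^0\subset V^1$ be the largest subspace on which $\partial$ is neutral. Equivalently, $V^0$ consists of the invariants of $H$ acting through the moment map $\ii_\partial\circ\Phi^{-1}$. The following is a special case of \cite[Thm.~2]{Fai26}; the argument also appears in \cite[\S3.3]{Mou}.

\begin{lemma}\label{lem-closed}
For non-separating $\gamma$, the operator $\htau_\gamma$ preserves $V^0$, and its restriction depends only on the isotopy class of $\gamma$ in $\Sigma_{g,n}^0$.
\end{lemma}

\begin{proof}
Since $\tau_\gamma(\partial)=\partial$, the element $\htau_\gamma$ commutes with the image of $\ii_\partial$, so it preserves $V^0$. An isotopy in $\Sigma_{g,n}^0$ decomposes into isotopies in $\Sigma_{g,n}^1$ and slides over the attached disk. Two curves related by a slide bound, together with $\partial$, an unmarked pair of pants. They are therefore represented by loops $\alpha<\beta$ with $\alpha\beta=\partial$. By \eqref{eq-product} we have $\ii_\beta=\ii_{\alpha^{-1}}*\ii_\partial$, hence $\htau_\beta=\htau_{\alpha^{-1}}=\htau_\alpha$ on $V^0$.
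\end{proof}

\section{Determination of the central extension}\label{sec-extension}

\subsection{Values of the relators}

\begin{proposition}[Lantern and puncture relators]\label{prop-lantern}
On $V^1$ we have $\hat r_{p_i}=\xi_i\id$ and, if $g\geq3$, $\hat r_{\mathrm{lan}}=\id$.
\end{proposition}

\begin{proof}
Let $\zeta$ be $a_3$ or $m_i$. By Lem.~\ref{lem-action}, $W$ is stable under the image of $\ii_\zeta$, and $\htau_\zeta$ acts on $W$ by a scalar $\xi$, equal to $1$ or $\xi_i$ respectively. The loops $a_1$ and $a_2$ are neutral on $W$. Erasing them gives, on $W$,
\[
\htau_{a_1}=\htau_{a_2}=\htau_{a_1a_2}=1,\qquad \htau_{a_1\zeta}=\htau_{a_2\zeta}=\htau_{a_1a_2\zeta}=\xi.
\]
So $\hat r(\zeta)$ acts on $W$ by $\xi^2/\xi=\xi$, and Cor.~\ref{cor-formal}(2) concludes.
\end{proof}

\begin{proposition}[Chain relator]\label{prop-chain}
On $V^1$ we have $\hat r_c=\kappa^2\id$.
\end{proposition}

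\begin{proof}
Put $Z=(\htau_a\htau_b\htau_a)^2=\htau_a\htau_b\htau_a^2\htau_b\htau_a$. By Lem.~\ref{lem-action}(3) and Lem.~\ref{lem-integral}, in the first tensor factor
\[
\varepsilon\ \overset{\htau_a}{\longmapsto}\ \varepsilon\ \overset{\htau_b}{\longmapsto}\ \lambda^+\ \overset{\htau_a^2}{\longmapsto}\ \kappa\lambda^-\ \overset{\htau_b}{\longmapsto}\ \kappa\varepsilon\ \overset{\htau_a}{\longmapsto}\ \kappa\varepsilon .
\]
Thus $Z$ acts on $W$ by $\kappa$. (This is the familiar genus one constant; compare \cite{LM,Fai19}.)

The subspace $U=H^*\otimes\varepsilon^{\otimes(g-1)}\otimes V_1\otimes\dots\otimes V_n$ contains $W$ and is stable under $\htau_a$ and $\htau_b$. Since $a_2$ is neutral on $U$ and $c=aa_2$, we have $\htau_c=\htau_a$ on $U$. Hence $(\htau_a\htau_b\htau_c)^4$ acts on $W$ as $Z^2$ does, namely by $\kappa^2$.

By \eqref{eq-flip} and Prop.~\ref{prop-inner}, $\ii_{a'}(\varphi)=Z^{-1}\ii_a(\varphi)Z$. As $Z$ is scalar on $W$ and $a$ is neutral on $W$, the loop $a'$ is neutral on $W$. So $d=a_2$ and $e=a'aa_2$ are neutral on $W$, and $\htau_d=\htau_e=1$ there. Cor.~\ref{cor-formal}(2) concludes.
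\end{proof}

\begin{proof}[Proof (Thm.~\ref{thm-A}(1))]
By Cor.~\ref{cor-formal}(1) and the last two propositions, the braid and lantern relators act on $V^1$ by $1$, while $r_c$ acts by $\kappa^2$ and $r_{p_i}$ by $\xi_i$. Any configuration of curves in $\Sigma_{g,n}^0$ can be moved off the attached disk by an ambient isotopy. So, by Lem.~\ref{lem-closed}, the relators of $\Gamma_{g,n}^0$ take the same values on $V^0$.

By Thm.~\ref{thm-gervais}, $\rho_{g,n}^s$ is well defined, and $\Gamma_{g,n}^s$ is the quotient of $\wG(2,l)$ by the central subgroup $\langle T,E_1,\dots,E_n\rangle$. Finally $\kappa^{l_0}=\xi_i^{l_i}=1$, so the stated assignment respects all the relations of $\wG(2,l)$.
\end{proof}

\subsection{The kernel and the cohomology class}

Let $G$ be the group generated by the $\tau_\gamma$ and by central elements $C,E_1,\dots,E_n$, subject to the braid relations, $\rlan=1$ if $g\geq3$, $r_c=C$ and $r_{p_i}=E_i$. By Thm.~\ref{thm-gervais}, the elements $C,E_1,\dots,E_n$ generate the kernel of $G\to\Gamma_{g,n}^s$.

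To detect $C$ we use the classical lifts of transvections to the universal cover $\widetilde{\Sp}$ of $\Sp(2g,\mathbb{R})$ (see e.g.\ \cite{ABKP}), and we erase meridians once more.

\begin{lemma}\label{lem-Sp}
The action of $\Gamma_{g,n}^s$ on the real homology of the closed surface lifts to a morphism $G\to\widetilde{\Sp}$ which sends each $E_i$ to $1$, and $C$ to a generator of $\pi_1\Sp(2g,\mathbb{R})\simeq\Z$.
\end{lemma}

\begin{proof}
Let $\omega$ be the intersection form and $X_u=\omega(u,\cdot)\,u\in\mathfrak{sp}(2g,\mathbb{R})$. We write curves for their homology classes, which is harmless as $X_{-u}=X_u$. The sign of $\omega$ is chosen so that $\tau_\gamma$ acts by $1+X_\gamma$. Send $\tau_\gamma$ to $e^{X_\gamma}\in\widetilde{\Sp}$. Conjugation by $f\in\Sp(2g,\mathbb{R})$ takes $e^{X_u}$ to $e^{X_{f(u)}}$, so the braid relations hold as in Cor.~\ref{cor-formal}(1).

The other relators land in the central subgroup $\pi_1\Sp(2g,\mathbb{R})$. They are thus unchanged under conjugation by the map $a_j\mapsto ta_j$, $b_j\mapsto t^{-1}b_j$ ($j\in J$), for any set $J$ of handles and any $t>0$. Let $t\to0$. With $J=\{1,\dots,g\}$ we see that $\rlan$ and the $r_{p_i}$ map to $1$. With $J=\{2\}$ we see that $r_c$ maps to $(e^{X_a}e^{X_b}e^{X_a})^4$.

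Multiplying $2\times2$ matrices shows that the path
\[
\theta\longmapsto e^{\tan(\theta/2)X_a}\,e^{\sin(\theta)X_b}\,e^{\tan(\theta/2)X_a}\qquad(0\leq\theta\leq\pi/2)
\]
lifts the rotations by $\theta$ of the plane with basis $a,b$, suitably oriented. So $e^{X_a}e^{X_b}e^{X_a}$ is a quarter turn. Its fourth power is a full turn of a symplectic plane, which generates $\pi_1\Sp(2g,\mathbb{R})$.
\end{proof}

\begin{proof}[Proof (Thm.~\ref{thm-B})]
Replace $p_i$ by a boundary circle $\partial_i$. By definition, $[e_i]$ is the class of the central extension $\Gamma_{g,n-1}^{s+1}\to\Gamma_{g,n}^s$, whose kernel is $\langle\tau_{\partial_i}\rangle\simeq\Z$. The assignment $\tau_\gamma\mapsto\tau_\gamma$ defines a morphism $G\to\Gamma_{g,n-1}^{s+1}$ over $\Gamma_{g,n}^s$. It kills $C$ and the $E_j$ with $j\neq i$, and it sends $E_i$ to $\tau_{\partial_i}$ by the lantern relation.

These morphisms and Lem.~\ref{lem-Sp} show that $C,E_1,\dots,E_n$ is a basis of a free abelian group, and that
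\[
c_G=\chi\oplus[e_1]\oplus\dots\oplus[e_n],
\]
where $\chi$ is the pullback to $\Gamma_{g,n}^s$ of the class of $\widetilde{\Sp}$. By their presentations, $\wG(2,l)$ and $\wG(l_0)$ are the pushouts of $G$ along the maps from $\Z^{n+1}$ given by
\[
(k_0,\dots,k_n)\mapsto(2k_0,k_1,\dots,k_n)\in\textstyle\prod_i\Z_{l_i}
\qquad\text{and}\qquad
(k_0,\dots,k_n)\mapsto k_0\in\Z_{l_0}.
\]
This gives both the kernel and the class.
\end{proof}

\subsection{Minimality}

We use the normalization argument of \cite{Ger} and \cite[\S2]{FK}.

\begin{proof}[Proof (Thm.~\ref{thm-A}(2))]
Evaluate the relators on rescaled operators $u_\gamma\htau_\gamma$, with $u_\gamma\in\K^\times$. Suppose that the braid and lantern relators take their values in a subgroup $B\subset\K^\times$. The 1-braid relator of $\gamma$ and $\delta$ has value $u_\gamma/u_\delta$. Any two non-separating curves are joined by a sequence of curves in which consecutive ones meet once (\cite[Lem.~4.5]{FM}). So all the $u_\gamma$ are congruent to a single $u$ modulo $B$.

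The exponent sums of $r_{p_i}$, $\rlan$ and $r_c$ are $0$, $-1$ and $10$. Modulo $B$, their values are therefore $\xi_i$, $u^{-1}$ and $u^{10}\kappa^2$. If $g\geq3$, this forces $u\in B$, and the value of $r_c$ is $\kappa^2$ modulo $B$.

Taking $B=\{1\}$ proves the first assertion. For the second, let $B$ be the image of the kernel of the given extension, and let $u_\gamma\htau_\gamma$ be the image of a lift of $\tau_\gamma$. Then every relator takes its value in $B$. Hence $\xi_i\in B$ and, if $g\geq3$, $\kappa^2\in B$.
\end{proof}

\begin{remark}\label{rem-smallest}
This bound is attained. Take $u=1$ if $g\geq3$, and $u^5=\kappa^{-1}$ if $g=2$. By Thm.~\ref{thm-gervais}, the pairs $(\tau_\gamma,u\htau_\gamma)$ generate in $\Gamma_{g,n}^s\times\GL(V^s)$ a central extension of $\Gamma_{g,n}^s$. Its kernel is the subgroup $\langle\kappa^2,\xi_1,\dots,\xi_n\rangle$ of $\K^\times$ if $g\geq3$, and $\langle\xi_1,\dots,\xi_n\rangle$ if $g=2$. This is the minimal reduction in the sense of \cite{FK}.
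\end{remark}

\begin{thebibliography}{ABKP00}

\bibitem[ABKP00]{ABKP} J.~Amor\'os, F.~Bogomolov, L.~Katzarkov, and T.~Pantev, \emph{Symplectic Lefschetz fibrations with arbitrary fundamental groups}, J. Differential Geom. \textbf{54} (2000), 489--545.

\bibitem[AS96]{AS} A.~Yu.~Alekseev and V.~Schomerus, \emph{Representation theory of Chern--Simons observables}, Duke Math. J. \textbf{85} (1996), 447--510.

\bibitem[BFR25]{BFR} S.~Baseilhac, M.~Faitg, and P.~Roche, \emph{Noetherian and affine properties of quantum moduli and $\mathfrak{g}$-skein algebras} (2025), arXiv:2302.00396.

\bibitem[Fai19a]{Fai19} M.~Faitg, \emph{Modular group representations in combinatorial quantization with non-semisimple Hopf algebras}, SIGMA \textbf{15} (2019), 077.

\bibitem[Fai19b]{FaiTh} M.~Faitg, \emph{Mapping class groups, skein algebras and combinatorial quantization}, PhD thesis, Montpellier (2019), arXiv:1910.04110.

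\bibitem[Fai20]{Fai20} M.~Faitg, \emph{Projective representations of mapping class groups in combinatorial quantization}, Comm. Math. Phys. \textbf{377} (2020), 161--198.

\bibitem[Fai26]{Fai26} M.~Faitg, \emph{Derived representations of quantum character varieties} (2026), arXiv:2502.04267.

\bibitem[FK14]{FK} L.~Funar and R.~M.~Kashaev, \emph{Centrally extended mapping class groups from quantum Teichm\"uller theory}, Adv. Math. \textbf{252} (2014), 260--291.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Ger96]{Ger} S.~Gervais, \emph{Presentation and central extensions of mapping class groups}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3097--3132.

\bibitem[Har83]{Har} J.~Harer, \emph{The second homology group of the mapping class group of an orientable surface}, Invent. Math. \textbf{72} (1983), 221--239.

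\bibitem[LM94]{LM} V.~Lyubashenko and S.~Majid, \emph{Braided groups and quantum Fourier transform}, J. Algebra \textbf{166} (1994), 506--528.

\bibitem[Mou26]{Mou} J.~Moulai, \emph{Central extensions of mapping class groups of surfaces from stated skein algebras} (2026), arXiv:2606.24378.

\bibitem[MR95]{MR} G.~Masbaum and J.~D.~Roberts, \emph{On central extensions of mapping class groups}, Math. Ann. \textbf{302} (1995), 131--150.

\end{thebibliography}

\end{document}
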